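# The cofinality of cov(M) and the additivity of Rothberger's property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer two questions of Bartoszyński and Judah from 1995. It is consistent that $\mathrm{cf}(\mathrm{cov}(\mathcal M))<\mathrm{add}(\mathcal M)$. It is also consistent that the additivity of Rothberger's property exceeds $\mathrm{add}(\mathcal N)$. More precisely, we determine all triples $(\mathrm{add}(\mathcal N),\mathrm{add}(\mathcal M),\mathrm{cov}(\mathcal M))$ that occur in ccc extensions of a model of GCH, and show that the additivity of Rothberger's property can be any regular cardinal between $\mathrm{add}(\mathcal N)$ and a regular $\mathrm{cov}(\mathcal M)$.

## 1. Introduction

Let $\mathcal M$ and $\mathcal N$ be the meager and null ideals. A space is *Rothberger* (*Menger*) if, from each term of any sequence of open covers, one can choose one set (finitely many sets) so that the chosen sets cover the space. Write $\mathrm{add}(C'')$ for the least number of Rothberger subsets of $2^\omega$ whose union is not Rothberger. Define $\mathrm{add}(\mathrm{Menger})$ likewise. Define $\mathrm{add}(R)$ using Rothberger's property for countable Borel covers. For other cardinal invariants see [3, 4].

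### Previous results

Miller [11] proved that $\mathrm{cov}(\mathcal M)$ has uncountable cofinality. Bartoszyński and Judah [1] improved this to $\mathrm{cf}(\mathrm{cov}(\mathcal M))\ge\mathrm{add}(\mathcal N)$, which is still the bound recorded in [9]. In [2] they obtained the refinement
$$\mathrm{add}(\mathcal N)\le \mathrm{add}(C'')\le \mathrm{add}(R)\le \mathrm{cf}(\mathrm{cov}(\mathcal M)),\tag{1}$$
whose first inequality is due to Carlson. They then asked:

1. Is $\mathrm{cf}(\mathrm{cov}(\mathcal M))\ge\mathrm{add}(\mathcal M)$?
2. Is it consistent that $\mathrm{add}(C'')>\mathrm{add}(\mathcal N)$, or that $\mathrm{add}(R)>\mathrm{add}(\mathcal N)$?

As recorded in [2], the consistency of $\mathrm{add}(C'')<\mathrm{add}(\mathcal M)$ is due to Judah and Shelah [8]. Miller, Tsaban and Zdomskyy [12] call the second question a notorious open problem. They derive a positive answer from $\mathrm{add}(\mathcal N)<\mathrm{cov}(\mathcal M)\le\mathfrak u<\mathfrak g$, and leave the consistency of that hypothesis open. For the weaker property of strong measure zero, separations from $\mathrm{add}(\mathcal N)$ are known; see [5, 6]. To my knowledge, both questions above have remained open.

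### New results

**Theorem A.** *Let $\lambda\le\theta$ be regular uncountable cardinals, and let $\chi\ge\theta$ satisfy $\chi^{<\lambda}=\chi$. Some ccc poset forces*
$$\mathrm{add}(\mathcal N)=\mathrm{cov}(\mathcal N)=\lambda,\qquad \mathfrak p=\mathrm{add}(\mathcal M)=\mathrm{non}(\mathcal M)=\theta,\qquad \mathrm{cov}(\mathcal M)=\chi .$$

Under GCH, the choice $(\lambda,\theta,\chi)=(\aleph_1,\aleph_2,\aleph_{\omega_1})$ answers the first question negatively. Together with (1), the theorem gives a classification. Under GCH, a triple $(\lambda,\theta,\chi)$ equals $(\mathrm{add}(\mathcal N),\mathrm{add}(\mathcal M),\mathrm{cov}(\mathcal M))$ in some ccc extension if and only if $\lambda$ and $\theta$ are regular uncountable, $\lambda\le\theta\le\chi$, and $\lambda\le\mathrm{cf}(\chi)$.

**Theorem B.** *Assume GCH. Let $\lambda,\mu,\theta,\kappa$ be regular uncountable cardinals with $\lambda\le\mu\le\kappa$ and $\lambda\le\theta\le\kappa$. In some cofinality-preserving extension,*
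$$\mathrm{add}(\mathcal N)=\mathrm{cov}(\mathcal N)=\lambda,\qquad \mathfrak p=\mathrm{add}(\mathcal M)=\mathrm{non}(\mathcal M)=\theta,\qquad \mathrm{cov}(\mathcal M)=\mathfrak c=\kappa,$$
$$\mathrm{add}(C'')=\mu,\qquad \mathrm{add}(\mathrm{Menger})=\max\{\mu,\theta\}.$$
*Moreover, every Lindelöf space that is a union of fewer than $\mu$ Rothberger subspaces is Rothberger.*

Taking $\lambda<\mu$ answers both parts of the second question positively, without the hypothesis of [12].

Tsaban [17] asked whether $\max\{\mathfrak b,\mathfrak g\}<\mathrm{add}(\mathrm{Menger})$ is consistent. It is: take $\lambda=\theta=\aleph_1$ and $\mu=\kappa=\aleph_3$, and use Shelah's theorem $\mathfrak g\le\mathfrak b^+$ [16].

### Methods

For Theorem A we construct endomorphisms of the Boolean completion of a finite support iteration, under which every real name has a small orbit. They play the role of the ultrafilter limits of Miller [10] and Goldstern–Mejía–Shelah [7]; compare also Shelah's work on $\mathrm{cf}(\mathrm{cov}(\mathcal N))$ [15].

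For Theorem B we force a single selection that interpolates the selections for many Rothberger sets. The one-step argument is in the spirit of Shelah's oracle forcing [14]. The upper bounds adapt an argument of Pawlikowski for strong measure zero sets [13].

## 2. Preliminaries

Stronger conditions are smaller, preorders are allowed, and iterations have finite support. The model at stage $\alpha$ is $V_\alpha$. A *Luzin set* is an uncountable subset of $2^\omega$ that meets each meager set in a countable set.

Fix regular uncountable $\lambda\le\theta$. A *small iterand* is a name for a preorder on a fixed ordinal $\eta>0$ such that either

- $\eta<\lambda$ and the preorder is forced to be $\sigma$-linked, or
- $\eta<\theta$ and it is forced to be $\sigma$-centered.

We use the following standard facts [3, 4]. If $\sigma$-linked posets of size $<\lambda$ have filters meeting any fewer than $\lambda$ dense sets, then $\mathrm{add}(\mathcal N)\ge\lambda$. The corresponding statement for $\sigma$-centered posets and $\theta$ implies $\mathfrak p\ge\theta$. Also,
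$$\mathrm{add}(\mathcal N)\le\mathrm{cov}(\mathcal N),\qquad \mathfrak p\le\mathrm{add}(\mathcal M)\le\mathfrak b\le\mathrm{non}(\mathcal M).$$

Let $\rho$ be regular uncountable. A poset has *precaliber $\rho$* if every $\rho$-sequence of conditions has a centered subsequence of length $\rho$. It has *property $(C_\rho)$* if for every sequence $\langle p_\xi:\xi<\rho\rangle$ there are $I\in[\rho]^\rho$ and a condition $r$ such that each $q\le r$ is compatible with $p_\xi$ for all but fewer than $\rho$ many $\xi\in I$.

Like the ccc, these properties depend only on the Boolean completion and pass to complete subalgebras. For $(C_\rho)$, project the witness $r$ to the subalgebra.

**Lemma 2.1.**

(a) *Precaliber $\rho$ and $(C_\rho)$ pass from $P$ to $P*\dot Q$ if $\dot Q$ is a preorder on a fixed ordinal below $\rho$. Precaliber $\rho$ also passes if $\dot Q$ is forced to be $\sigma$-centered.*

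(b) *Let $\nu$ be a limit ordinal and $\langle B_j:j\le\nu\rangle$ a chain of complete subalgebras, with $\bigcup_{i<j}B_i$ dense in $B_j$ for every limit $j\le\nu$. If all $B_j$ with $j<\nu$ have the ccc, precaliber $\rho$, or $(C_\rho)$, respectively, then so does $B_\nu$.*

*Proof.* (a) Strengthen the given conditions so that the first coordinate decides the second, or decides its centered piece. Thin out so that this decision is constant, and apply the property of $P$.

(b) For the ccc take $\rho=\aleph_1$. We may assume that the given conditions $p_\xi$, $\xi<\rho$, lie in $\bigcup_{j<\nu}B_j$. If $\mathrm{cf}(\nu)\ne\rho$, then $\rho$ of them lie in one $B_j$. A witness for the property in $B_j$ works in $B_\nu$, by projection.

Otherwise, pass to a continuous cofinal subchain and assume $\nu=\rho$. For limit $\xi$ choose a nonzero $r_\xi\in\bigcup_{j<\xi}B_j$ below the projection of $p_\xi$ to $B_\xi$. Thus:

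$(*)$ every member of $B_\xi$ compatible with $r_\xi$ is compatible with $p_\xi$.

By Fodor's lemma and thinning, there are $j^*$ and a set $I$ of size $\rho$ above $j^*$ such that $r_\xi\in B_{j^*}$ for $\xi\in I$, and $p_\xi\in B_\eta$ for $\xi<\eta$ in $I$. If finitely many of these $r_\xi$ have nonzero meet, then so do the corresponding $p_\xi$: apply $(*)$ in increasing order. This handles the ccc and precaliber.

Finally let $r\in B_{j^*}$ and $I'\subseteq I$ witness $(C_\rho)$ for the $r_\xi$. Given $q\le r$, strengthen it to lie in some $B_j$ with $j<\rho$. By projection to $B_{j^*}$, it is compatible with all but fewer than $\rho$ of the $r_\xi$, $\xi\in I'$. Apply $(*)$ for $\xi\ge j$. ∎

**Lemma 2.2.** *Suppose the ground model has a Luzin set $L$ of size $\rho$, and $P$ is ccc.*

(a) *If $P$ has precaliber $\rho$, it forces $\mathrm{cov}(\mathcal N)\le\rho$.*

(b) *If $P$ has $(C_\rho)$, it forces $\mathrm{non}(\mathcal M)\le\rho$.*

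*Proof.* (a) Take closed nowhere dense sets $C_n\subseteq2^\omega$ whose union $C$ has full measure. Suppose that in some extension the null sets $2^\omega\setminus(x+C)$, $x\in L$, fail to cover. Then there are a name $\dot z$, an $n$, and $\rho$ many $x\in L$ with conditions $p_x\Vdash\dot z\in x+C_n$. Take a centered subfamily of size $\rho$. The corresponding compact sets have the finite intersection property, so they have a common point $z'$ in the ground model. Then $L\cap(z'+C_n)$ is uncountable, a contradiction.

(b) If $L$ can become meager, there are a name $\dot C$ for a closed nowhere dense set, distinct $x_\xi\in L$, and conditions $p_\xi\Vdash x_\xi\in\dot C$, for $\xi<\rho$. Take $r,I$ as in $(C_\rho)$. For each $t\in2^{<\omega}$ choose $t'\supseteq t$ and $q_t\le r$ forcing $[t']\cap\dot C=\emptyset$. For $\rho$ many $\xi$, the condition $p_\xi$ is compatible with every $q_t$. These $x_\xi$ avoid the dense open set $\bigcup_t[t']$, a contradiction. ∎

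## 3. Endomorphisms of finite support iterations

Consider a ccc iteration $\langle P_\alpha,\dot Q_\alpha:\alpha<\Lambda\rangle$. Regard the completions $B_\alpha$ of the $P_\alpha$ as a chain of complete subalgebras. For a $P_\alpha$-name $\dot q$ for a member of $\dot Q_\alpha$, let $\langle\alpha,\dot q\rangle\in B_{\alpha+1}$ be the Boolean value of "$\dot q$ belongs to the generic filter at $\alpha$". A condition $p$ is thus the finite meet of the elements $\langle\alpha,p(\alpha)\rangle$.

For each $\alpha$ fix an ordinal $m_\alpha>0$ and names $\dot Q_{\alpha,n}$, $n<m_\alpha$, for centered sets covering $\dot Q_\alpha$. Call these the *pieces*. A *pattern* is a finite partial function $e$ on $\Lambda$ with $e(\alpha)<m_\alpha$.

Identify a $P_\alpha$-name for a member of $2^\omega$ with the sequence $x\in(B_\alpha)^\omega$ of Boolean values of its bits. A Boolean homomorphism $S$ acts on such names coordinatewise, and
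$$S[\![t\subseteq x]\!]=[\![t\subseteq Sx]\!]\qquad(t\in2^{<\omega}).\tag{2}$$
Homomorphisms are required to preserve only finite Boolean operations.

For $W\subseteq(B_\alpha)^\omega$, let $E(W)$ name the following variant of eventually different forcing. Conditions are pairs $(s,F)$, where the *stem* $s$ is a finite sequence of binary strings and $F$ is a finite set of reals named in $W$. Put $(s',F')\le(s,F)$ if $s'\supseteq s$, $F'\supseteq F$, and
$$s'(k)\not\subseteq x\quad\text{for all }x\in F\text{ and }|s|\le k<|s'|.$$
Its pieces are the sets of conditions with a given stem. We index them by the stems.

Let $u$ be the union of the stems in a generic filter. Each set $\bigcup_{k\ge m}[u(k)]$ is dense open, and each real named in $W$ avoids one of these sets. So $E(W)$ is $\sigma$-centered and makes the set named by $W$ meager.

**Proposition 3.1.** *There are homomorphisms $S_e:B_\Lambda\to B_\Lambda$, indexed by the patterns, and countable sets $\Gamma(b)\subseteq\Lambda$, for $b\in B_\Lambda$, with the following properties.*

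- **(S1)** *$S_\emptyset$ is the identity, and $S_e(b)=S_{e\restriction\Gamma(b)}(b)$.*
- **(S2)** *If $\alpha\in\mathrm{dom}(e)$, then $S_e\langle\alpha,\dot q\rangle\ge S_e[\![\dot q\in\dot Q_{\alpha,e(\alpha)}]\!]$.*
- **(S3)** *If $\alpha\notin\mathrm{dom}(e)$, $\dot Q_\alpha=E(W)$, and $F$ is finite with $F\cup S_eF\subseteq W$, then*
$$S_e\langle\alpha,(s,F)\rangle\ge\langle\alpha,(s,S_eF)\rangle .$$

*For $b\in B_\alpha$ we have $S_e(b)\in B_\alpha$ and $\Gamma(b)\subseteq\alpha$. These values are chosen recursively, using only the iteration below $\alpha$. They may therefore be used to define $\dot Q_\alpha$.*

*Proof.* Let $H_\alpha=\prod_{\beta<\alpha}m_\beta$, always computed in the ground model $V$.

**Step 1: ultrafilters with countable dependence.** In $V$ we construct ultrafilters $T_h$ of $B_\alpha$, for $h\in H_\alpha$, such that $T_h\cap B_\beta=T_{h\restriction\beta}$ for $\beta<\alpha$. When $b$ first appears we define $\Gamma(b)$, so that the truth of "$b\in T_h$" depends only on $h\restriction\Gamma(b)$.

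Stage $0$ is trivial. At a successor stage, the quotient $B_{\alpha+1}/G_\alpha$ is the completion of $Q_\alpha$. Choose names $\dot U_{\alpha,n}$ for ultrafilters of this quotient containing $\dot Q_{\alpha,n}$. The map
$$\tau_{\alpha,n}(b)=[\![\,b/\dot G_\alpha\in\dot U_{\alpha,n}\,]\!]$$
is a homomorphism $B_{\alpha+1}\to B_\alpha$ fixing $B_\alpha$ pointwise. Put $T_{h^\frown n}=\tau_{\alpha,n}^{-1}[T_h]$. For new elements $b$, we must check that dependence on $h^\frown n$ is small. If $m_\alpha\le\omega$, take
$$\Gamma(b)=\{\alpha\}\cup\bigcup_{n<m_\alpha}\Gamma(\tau_{\alpha,n}b).\tag{3}$$
The case of uncountably many pieces is treated in the paragraph following this proof. Until then assume that every $m_\alpha\le\omega$.

At a limit of uncountable cofinality, $B_\alpha=\bigcup_{\beta<\alpha}B_\beta$ by the ccc, and we take unions.

At a limit of countable cofinality choose an increasing sequence $\alpha_k$ cofinal in $\alpha$. By Sikorski's extension theorem there are homomorphisms $\sigma_k:B_\alpha\to B_{\alpha_k}$ fixing $B_{\alpha_k}$ pointwise. Fix a nonprincipal ultrafilter $U$ on $\omega$, and put
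$$b\in T_h\iff\{k:\sigma_k(b)\in T_{h\restriction\alpha_k}\}\in U.$$
This ultrafilter extends all the earlier ones. For new $b$ put $\Gamma(b)=\bigcup_k\Gamma(\sigma_kb)$.

**Step 2: converging to the generic filter.** We choose names for ultrafilters $\mathcal W_\alpha\in V_\alpha$ of the Boolean algebra $\mathcal P(H_\alpha)^V$. We require that, for $\beta<\alpha$, preimages of members of $\mathcal W_\beta$ under restriction belong to $\mathcal W_\alpha$. At limits, take any ultrafilter containing these preimages.

At a successor, work in $V_{\alpha+1}$. For $q$ in the generic filter of $Q_\alpha$, let
$$N_q=\{n<m_\alpha:\text{some member of }Q_{\alpha,n}\text{ extends }q\}.$$
These sets form a filter base. Extend it to an ultrafilter $\mathcal V_\alpha$ on $m_\alpha$, and define
$$X\in\mathcal W_{\alpha+1}\iff\bigl\{n:\{h:h^\frown n\in X\}\in\mathcal W_\alpha\bigr\}\in\mathcal V_\alpha .$$

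**Step 3: the endomorphisms.** For $h\in H_\alpha$, let $h[e]$ be obtained by overwriting $h$ with $e\restriction\alpha$. For $b\in B_\alpha$ put
$$S_e(b)=[\![\,\{h\in H_\alpha:b\in T_{h[e]}\}\in\dot{\mathcal W}_\alpha\,]\!].$$
This is a homomorphism into $B_\alpha$. By coherence its value does not depend on $\alpha$, and by Step 1 it depends only on $e\restriction\Gamma(b)$. For $b\in B_{\alpha+1}$ and generic $G$, the definitions give
$$S_e(b)=S_e(\tau_{\alpha,e(\alpha)}b)\qquad\text{if }\alpha\in\mathrm{dom}(e),\tag{4}$$
$$S_e(b)\in G\iff\{n:S_e(\tau_{\alpha,n}b)\in G\}\in\mathcal V_\alpha\qquad\text{if }\alpha\notin\mathrm{dom}(e).\tag{5}$$

We prove by induction on $\alpha$ that $S_\emptyset$ is the identity on $B_\alpha$. Taking complements, it suffices to show $b\le S_\emptyset(b)$. At limits this follows from the density of the earlier algebras. If $b\in G\cap B_{\alpha+1}$, some $q$ in the generic filter of $Q_\alpha$ lies below $b/G_\alpha$. For $n\in N_q$ we then have $b/G_\alpha\in U_{\alpha,n}$, that is, $\tau_{\alpha,n}b\in G$. By induction and (5), $S_\emptyset(b)\in G$. This proves (S1).

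Property (S2) follows from (4), since $\tau_{\alpha,n}\langle\alpha,\dot q\rangle\ge[\![\dot q\in\dot Q_{\alpha,n}]\!]$.

For (S3), suppose that the condition $q$ named by $(s,S_eF)$ is in the generic filter. Let $s'\in N_q$, so $s'\supseteq s$, and put
$$d=\bigwedge\bigl\{[\![s'(k)\not\subseteq x]\!]:x\in F,\ |s|\le k<|s'|\bigr\}.$$
Since $q$ has an extension with stem $s'$, (2) gives $S_e(d)\in G$. Also $d$ forces $(s',F)\le(s,F)$, so $d\le\tau_{\alpha,s'}\langle\alpha,(s,F)\rangle$. Since $N_q\in\mathcal V_\alpha$, (5) gives $S_e\langle\alpha,(s,F)\rangle\in G$. ∎

**The size of the sets $\Gamma(b)$.** Countability of $\Gamma(b)$ in Proposition 3.1 is asserted only when there are countably many pieces at each stage. If $m_\alpha<\lambda$ for all $\alpha$, use (3) and the rest of the construction unchanged. Since $\lambda$ is regular uncountable, induction gives $|\Gamma(b)|<\lambda$. No other step uses the number of pieces, so all other conclusions hold as stated. This is the version we use below.

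## 4. Proof of Theorem A

We construct an iteration with $m_\alpha<\lambda$ for all $\alpha$, together with the objects of Section 3. In particular $|\Gamma(b)|<\lambda$ for every $b$.

For a real name $x\in(B_\alpha)^\omega$, let $\Gamma(x)=\bigcup_n\Gamma(x(n))$. There are fewer than $\lambda$ patterns with domain inside $\Gamma(x)$. By (S1), there are thus fewer than $\lambda$ names of the form $S_ex$. Hence the closure $\mathrm{cl}(x)$ of $\{x\}$ under all the $S_e$ has size less than $\lambda$. So does
$$A(x)=\chi\cap\bigcup_{y\in\mathrm{cl}(x)}\Gamma(y).$$
For $A\in[\chi]^{<\lambda}$ put
$$W_{\alpha,A}=\{x\in(B_\alpha)^\omega:A(x)\subseteq A\}.$$
These $\chi$ sets cover $(B_\alpha)^\omega$. Each is closed under all the $S_e$, and $\Gamma(x)\cap\chi\subseteq A$ for $x\in W_{\alpha,A}$.

**The iteration.** The first $\chi$ iterands are Cohen forcing $2^{<\omega}$, with singleton pieces. They add reals $c_i$, $i<\chi$. Then come $\theta$ rounds. A round beginning at stage $\alpha$ does the following.

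1. It forces successively with every small iterand named by $P_\alpha$. The pieces are singletons for the $\sigma$-linked iterands of size less than $\lambda$, and countably many centered sets for the others.
2. It forces successively with $E(W_{\alpha,A})$ for every $A\in[\chi]^{<\lambda}$.

Call the coordinates in part 2 *$E$-coordinates*. The iteration is ccc, and its length has cofinality $\theta$.

**Lemma 4.1.** *If $\dot C$ names a closed nowhere dense subset of $2^\omega$, then $[\![c_i\in\dot C]\!]\ne0$ for fewer than $\theta$ many $i<\chi$.*

*Proof.* Otherwise choose $p_i\Vdash c_i\in\dot C$, with $i\in\mathrm{dom}(p_i)$, for $\theta$ many $i$. By the usual induction on finite supports, we may assume the following for each $\beta\in\mathrm{dom}(p_i)$.

- At an $E$-coordinate with iterand $E(W)$, the value $p_i(\beta)$ is given by a ground model stem and a finite subset of $W$.
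- At any other coordinate, $p_i(\beta)$ is a check name.
- The restriction $p_i\restriction\beta$ forces $p_i(\beta)\in\dot Q_{\beta,n_i(\beta)}$, for a specified $n_i(\beta)$.

Thin out so that the domains form a $\Delta$-system with root $K$. Since the other iterands have size less than $\theta$, we may also assume that $p_i(\beta)$ is independent of $i$ whenever $\beta\in K$ is not an $E$-coordinate.

For $t\in2^{<\omega}$ put $b_t=[\![\,[t]\cap\dot C\ne\emptyset\,]\!]$. Choose $i\notin K$ such that, with $p=p_i$, the set $D=\mathrm{dom}(p)\setminus K$ is disjoint from:

- every $\Gamma(b_t)$;
- $\Gamma(\langle\beta,p(\beta)\rangle)$, for each $\beta\in K$ that is not an $E$-coordinate;
- $A$, for each $\beta\in K$ whose iterand is $E(W_{\alpha,A})$.

This is possible because the union of these sets does not depend on $i$ and has size less than $\lambda\le\theta$. Note that $i\in D$.

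Let $e=n_i\restriction D$. Define a condition $r$ with domain $K$ as follows. At an $E$-coordinate where $p(\beta)=(s,F)$, put $r(\beta)=(s,S_eF)$. Elsewhere put $r(\beta)=p(\beta)$. This is a condition because the sets $W_{\alpha,A}$ are closed under $S_e$.

Fix any string $t\supseteq p(i)$. Obtain $p'\le p$ by changing $p(i)$ to $t$. Obtain $e'$ by changing $e(i)$ to the index of the piece $\{t\}$. We show, by induction on $\beta\in\mathrm{dom}(p')$, that
$$r\le S_{e'}\langle\beta,p'(\beta)\rangle .$$

*Case 1: $\beta\in D$.* By induction $r\le S_{e'}(p'\restriction\beta)$. Also $p'\restriction\beta$ forces $p'(\beta)\in\dot Q_{\beta,e'(\beta)}$. Apply (S2).

*Case 2: $\beta\in K$ is not an $E$-coordinate.* By (S1) and the choice of $D$, the map $S_{e'}$ fixes $\langle\beta,p(\beta)\rangle$. This element lies above $r$.

*Case 3: $\beta\in K$ is an $E$-coordinate*, with $p(\beta)=(s,F)$. The patterns $e$ and $e'$ differ at most at $i$, and $i\notin\Gamma(x)$ for $x\in F$. Hence $S_{e'}F=S_eF$. Apply (S3).

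Taking the finite meet gives $r\le S_{e'}(p')$. Since $p'\le b_t$ and $D\cap\Gamma(b_t)=\emptyset$,
$$r\le S_{e'}(p')\le S_{e'}(b_t)=b_t .$$
The condition $r$ does not depend on $t$. It therefore forces $\dot C$ to be dense in $[p(i)]$, a contradiction. ∎

We now compute the invariants. By Lemma 4.1, every meager set of the extension contains fewer than $\theta$ of the $c_i$. Hence $\mathrm{non}(\mathcal M)\le\theta$ and $\mathrm{cov}(\mathcal M)\ge\chi$.

Every real appears before some round, so it belongs to the meager set added at some $E$-coordinate. There are $\theta\cdot\chi=\chi$ such coordinates. Hence $\mathrm{cov}(\mathcal M)\le\chi$.

A poset on an ordinal below $\theta$, a witness to its $\sigma$-linkedness or $\sigma$-centeredness, and fewer than $\theta$ dense sets all appear before some round. Part 1 of the rounds therefore gives $\mathrm{add}(\mathcal N)\ge\lambda$ and $\mathfrak p\ge\theta$.

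Finally, $\{c_i:i<\lambda\}$ is a Luzin set in $V_\chi$. By Lemma 2.1 the rest of the iteration has precaliber $\lambda$. Lemma 2.2(a) gives $\mathrm{cov}(\mathcal N)\le\lambda$. This proves Theorem A. ∎

## 5. Interpolating sequences of Cohen reals

Let $T=\omega^{<\omega}\setminus\{\emptyset\}$. A pair $y=(u,v)\in\omega^\omega\times\omega^\omega$ determines a partial function from $T$ to $\omega$:
$$\hat y=\{(u\restriction(k+1),\,v(k)):k<\omega\}.$$
Write $\hat y[m,l)$ for the part with $m\le k<l$. This notation also makes sense for pairs of finite sequences of length at least $l$.

Let $Y$ be a set of pairs with distinct first coordinates. The domains of the $\hat y$, $y\in Y$, are then almost disjoint. Let $Q(Y)$ consist of the partial functions $q$ from $T$ to $\omega$ such that $q\mathbin\triangle\bigcup_{y\in F}\hat y$ is finite for some finite $F\subseteq Y$. Order it by reverse inclusion.

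This definition is absolute. Two conditions are compatible exactly when their union is a function. The generic filter yields a function $\pi:T\to\omega$ such that $\hat y\setminus\pi$ is finite for every $y\in Y$. We say that $\pi$ *interpolates* $y$.

**Lemma 5.1.** *Let $M$ be a transitive model containing $Y$ and a poset $R$. Let $y=(u,v)$ be Cohen over $M$, and let $n<\omega$. Every predense subset $D\in M$ of $R\times Q(Y)^n$ is predense in $R\times Q(Y\cup\{y\})^n$.*

*Proof.* Fix a condition $(r,q_0,\dots,q_{n-1})$ of the larger poset. For large $m$, each $q_k$ is either $q_k'$ or $q_k'\cup\hat y[m,\omega)$, where $q_k'\in Q(Y)$ has no proper extension of $u\restriction m$ in its domain. Let $J$ be the set of $k$ of the second kind.

Work in $M$. Let $w=(u',v')$ be a pair of sequences of a common length $l\ge m$ extending $(u\restriction m,v\restriction m)$. Form a condition of $R\times Q(Y)^n$ from $(r,q'_0,\dots,q'_{n-1})$ by adding $\hat w[m,l)$ to the coordinates in $J$. Extend it to a condition $d_w$ below a member of $D$. The domains of its $Q(Y)$-coordinates are contained in finitely many branches of $T$. So there is $a_w\in\omega$ such that no node of these domains extends or equals $u'^\frown a_w$.

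The pairs $(u'^\frown a_w,\,v'^\frown0)$ form a dense set below $(u\restriction m,v\restriction m)$. Thus $y$ extends one of them. For that $w$, the coordinates of $d_w$ in $J$ contain $\hat y[m,l)$, and their domains are disjoint from that of $\hat y[l,\omega)$. Hence $d_w$ is compatible with the given condition. ∎

**Lemma 5.2.** *Suppose $F$ is finite and disjoint from $Y$, and the pairs in $Y\cup F$ have distinct first coordinates. There are a poset $Q'$ and countable posets $C,C'$ with $Q(Y)\cong Q'\times C$ and $Q(Y\cup F)\cong Q'\times C'$.*

*Proof.* Split each condition into its restrictions to $T_0=\bigcup_{y\in F}\mathrm{dom}(\hat y)$ and to $T\setminus T_0$. By almost disjointness, there are only countably many restrictions to $T_0$, and the two restrictions can be chosen independently. The restrictions to $T\setminus T_0$ form the same poset in both cases. ∎

Fix $\lambda,\mu,\theta,\kappa$ as in Theorem B. A *ladder at $\delta$* in an iteration is a sequence $\langle(\gamma_i,\dot y_i):i<\nu\rangle$ such that:

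- $\nu<\mu$ is a limit ordinal;
- $\langle\gamma_i:i<\nu\rangle$ is strictly increasing, continuous, and cofinal in $\delta$;
- $\dot y_i$ is a $P_{\gamma_{i+1}}$-name forced to be a pair Cohen over $V_{\gamma_i}$.

An iteration is *admissible* if at each stage $\delta$ one of the following holds.

1. The iterand is small.
2. The stage carries a designated ladder, and its iterand is $Q(\{\dot y_i:i<\nu\})$. Moreover, for every limit $j<\nu$, stage $\gamma_j$ is also of this kind and carries the restriction of the ladder to $j$.

Iterands of the second kind are *ladder iterands*. Such an iterand has size $|\nu|$, so it can be regarded as a preorder on the fixed ordinal $\nu<\mu$.

Call a poset *tame* if it has the ccc, precaliber $\lambda$, and $(C_\theta)$. By Lemma 2.1, tameness is preserved by small iterands, including countable ones, and by direct limits of continuous chains of complete suborders.

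**Lemma 5.3.** *Every admissible iteration is tame.*

*Proof.* We prove by induction on $\beta$ that $P_\beta*\dot R$ is tame whenever $\dot R$ is a finite product, with repetitions allowed, of ladder iterands from stages at most $\beta$. The case $\beta=0$ is trivial.

Let $\beta=\alpha+1$. Ladder stages are limits, so $\dot R$ is a $P_\alpha$-name, and $P_\beta*\dot R$ is equivalent to $P_\alpha*(\dot R\times\dot Q_\alpha)$. If $\dot Q_\alpha$ is a ladder iterand, apply the induction hypothesis. Otherwise this is a tame poset followed by a small iterand.

Let $\beta$ be a limit. If no factor of $\dot R$ comes from stage $\beta$, apply Lemma 2.1(b) to the posets $P_\alpha*\dot R$ for large $\alpha<\beta$.

Otherwise write $\dot R=\dot R'\times\dot Q_\beta^n$, where the factors of $\dot R'$ come from earlier stages. Let $\langle(\gamma_i,\dot y_i):i<\nu\rangle$ be the ladder at $\beta$. Put $\gamma_\nu=\beta$ and $\dot Y_j=\{\dot y_i:i<j\}$. For $j\le\nu$ large enough that $\gamma_j$ exceeds the stages used in $\dot R'$, let
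$$D_j=P_{\gamma_j}*\bigl(\dot R'\times Q(\dot Y_j)^n\bigr).$$

For $j\le k\le\nu$, every predense subset of $R'\times Q(Y_j)^n$ lying in $V_{\gamma_j}$ remains predense in $R'\times Q(Y_k)^n$. This follows by induction on $k$, using Lemma 5.1 with $M=V_{\gamma_k}$ for the step to $k+1$, and unions at limits. Incompatibility is also preserved. Hence $D_j$ is a complete suborder of $D_k$.

At a limit $j$, the union of the earlier $D_i$ is dense in $D_j$. Indeed, we can decide the finitely many indices and finite modifications describing the $Q(\dot Y_j)$-coordinates, and then use finite support and the continuity of the ladder.

It remains to show that $D_j$ is tame for $j<\nu$. Write $j=j'+l$, with $j'$ zero or a limit and $l$ finite. The poset $Q(\dot Y_{j'})$ is either countable or the ladder iterand at $\gamma_{j'}$. Since $\gamma_j<\beta$, the induction hypothesis shows that
$$P_{\gamma_j}*\bigl(\dot R'\times Q(\dot Y_{j'})^n\bigr)$$
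is tame. By Lemma 5.2, $D_j$ is equivalent to a complete suborder of this poset followed by a countable iterand. So $D_j$ is tame. Lemma 2.1(b) now applies to $D_\nu=P_\beta*\dot R$. ∎

## 6. Proof of Theorem B

### 6.1. The model

First add $\kappa$ Cohen reals, and call the resulting model $V$. It satisfies $\kappa^{<\kappa}=\kappa$ and has a Luzin set of size $\kappa$.

Let $\mathbb A$ be the set of admissible iterations of length less than $\kappa$, ordered by end extension. We use nice names, iterands coded on ordinals, and conditions whose values are check names. Each such iteration then belongs to $H(\kappa)$, so $|\mathbb A|=\kappa$. The union of a descending chain of length less than $\kappa$ is admissible. Thus $\mathbb A$ is ${<}\kappa$-closed. It preserves cofinalities and adds no sequences of ground model sets of length less than $\kappa$.

An $\mathbb A$-generic extension $V^*$ contains an admissible iteration of length $\kappa$. Force with it, and write $V_\alpha=V^*[G_\alpha]$. Our model is $V_\kappa$. For $\alpha<\kappa$, the poset $P_\alpha$ has the same nice names for reals in $V$ and in $V^*$, so ladders remain ladders in $V^*$.

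By Lemma 5.3, $P_\kappa$ is tame. The Luzin set survives in $V^*$. Lemma 2.2 therefore gives $\mathrm{cov}(\mathcal N)\le\lambda$ and $\mathrm{non}(\mathcal M)\le\theta$ in $V_\kappa$.

By density in $\mathbb A$, every small iterand named at some stage is used cofinally often. This gives $\mathrm{add}(\mathcal N)\ge\lambda$ and $\mathfrak p\ge\theta$. In particular, Cohen forcing is used cofinally often. Every real appears at a bounded stage and $|P_\kappa|=\kappa$, so $\mathrm{cov}(\mathcal M)=\mathfrak c=\kappa$.

Call $Z\subseteq\omega^\omega\times\omega^\omega$ in $V_\kappa$ *large* if, for every $\alpha<\kappa$, it contains a pair Cohen over $V_\alpha$.

**Lemma 6.1.** *Given fewer than $\mu$ large sets, a single function $\pi:T\to\omega$ interpolates a member of each.*

*Proof.* Let $\dot Z_i$, $i<\nu$, be $\mathbb A*\dot P_\kappa$-names, where $\nu<\mu$ is an infinite cardinal. We may assume that they are forced to be large. Given $a_0\in\mathbb A$, construct in $V$ a descending sequence $\langle a_i:i\le\nu\rangle$, of lengths $\gamma_i$, and names $\dot y_i$ for $i<\nu$.

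At a limit $j\le\nu$, put $a_j=\bigcup_{i<j}a_i$. Obtain $a_j^+$ by appending the ladder iterand for $\langle(\gamma_i,\dot y_i):i<j\rangle$. This is admissible because we did the same at every earlier limit. For nonlimit $j$, put $a_j^+=a_j$.

Suppose $a_i^+$ is defined and $i<\nu$. It forces that there is a nice $P_\kappa$-name for a member of $\dot Z_i$ that is Cohen over $V_{\gamma_i}$. By the ccc, such a name involves only countably many conditions. It is therefore a name at a bounded stage, and it belongs to $V$. Choose $a_{i+1}\le a_i^+$ deciding it to be $\dot y_i$, and long enough that $\gamma_{i+1}>\gamma_i$ and $\dot y_i$ is a $P_{\gamma_{i+1}}$-name.

The condition $a_\nu^+\le a_0$ forces that the function added at stage $\gamma_\nu$ interpolates $\dot y_i\in\dot Z_i$ for every $i<\nu$. ∎

### 6.2. The lower bounds

Work in $V_\kappa$. Given open subsets $U^n_m$ of a space $X$, call $v\in\omega^\omega$ a *selection* if each $x\in X$ belongs to $U^n_{v(n)}$ for infinitely many $n$.

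Splitting $\omega$ into infinitely many infinite sets shows that a selection exists if $X$ is Rothberger and each $\{U^n_m:m<\omega\}$ is a cover. The same holds if $X$ is Menger and these covers are closed under finite unions.

**Lemma 6.2.** *If $X$ is Menger and a selection exists, then for every $\alpha<\kappa$ some selection is Cohen over $V_\alpha$.*

*Proof.* Fix a selection $o$. Increasing $\alpha$, assume $o\in V_\alpha$. Choose a sequence $\langle s_k:k<\omega\rangle$ of nonempty finite sequences of natural numbers that is generic over $V_\alpha$ for the countable poset of its finite initial segments. Regard the $s_k$ as functions on consecutive intervals $I_k$ partitioning $\omega$.

For a dense open set $D\subseteq\omega^\omega$ coded in $V_\alpha$, let $J_D$ be the set of $k$ with the following property: $D$ contains every function that agrees with $s_k$ on $I_k$ and, on each $I_l$ with $l<k$, agrees with either $s_l$ or $o$. There are only finitely many possibilities on the earlier intervals, so one suitable $s_k$ handles them all. By genericity, $J_D$ is infinite.

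For $x\in X$ the set
$$A_x=\{k:x\in U^n_{o(n)}\text{ for some }n\in I_k\}$$
is infinite. For each $l$, the sets $\{x:|A_x\cap m|\ge2l\}$, $m<\omega$, form an increasing open cover of $X$. As $X$ is Menger, there is an increasing $h$ such that every $x$ satisfies $|A_x\cap h(l)|\ge2l$ for infinitely many $l$.

Take $\beta\ge\alpha$ with $h,\langle s_k\rangle\in V_\beta$. Consider the countable poset of finite sets $c\subseteq\omega$ satisfying $|c\cap h(l)|\le l$ for all $l$, ordered by reverse inclusion. Any number at least $h(|c|)$ can be added to a condition $c$. Thus a generic set $C$ over $V_\beta$ meets every $J_D$. Also $|C\cap h(l)|\le l$ for all $l$, so every $A_x\setminus C$ is infinite.

Let $v$ agree with $s_k$ on $I_k$ for $k\in C$, and with $o$ elsewhere. Since each $A_x\setminus C$ is infinite, $v$ is a selection. Since $C$ meets each $J_D$, the function $v$ is Cohen over $V_\alpha$. ∎

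Now let $X=\bigcup_{i<\nu}X_i$ be Lindelöf, with $\nu<\mu$ and each $X_i$ Rothberger. Index a given sequence of open covers by the countable set $T$, and choose countable subcovers $\{U^t_m:m<\omega\}$. Put
$$Z_i=\bigl\{(u,v):\text{each }x\in X_i\text{ lies in }U^{u\restriction(n+1)}_{v(n)}\text{ for infinitely many }n\bigr\}.$$

Each $Z_i$ is large. Given $\alpha$, choose $u$ Cohen over $V_\alpha$, and $\beta\ge\alpha$ with $u\in V_\beta$. Lemma 6.2 gives $v$ Cohen over $V_\beta$ with $(u,v)\in Z_i$. This pair is Cohen over $V_\alpha$.

Take $\pi$ from Lemma 6.1. For each $i$ there is $(u,v)\in Z_i$ with $\pi(u\restriction(n+1))=v(n)$ for almost all $n$. Hence $\{U^t_{\pi(t)}:t\in T\}$ covers $X$, and $X$ is Rothberger.

The same proof works for Menger subspaces, after closing the covers under finite unions. Since $\mathfrak b\le\mathrm{add}(\mathrm{Menger})$ [17], we have proved
$$\mathrm{add}(C'')\ge\mu,\qquad\mathrm{add}(\mathrm{Menger})\ge\max\{\mu,\theta\}.$$

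### 6.3. The upper bounds

The space $2^\omega$ is not Rothberger, and $\omega^\omega$ is not Menger. So the next lemma completes the proof of Theorem B.

**Lemma 6.3.** *Let $(X,\rho)$ be $(2^\omega,\mu)$ or $(\omega^\omega,\max\{\mu,\theta\})$. In $V_\kappa$, the space $X$ is a union of $\rho$ Rothberger sets.*

*Proof.* If $\rho=\kappa$, use singletons. Assume $\rho<\kappa$. Open and closed sets are identified with their codes, and ordinals below $\rho$ are called *colors*. We first prove a reflection statement.

$(\dagger)$ *Let $\delta<\kappa$, and let a family of colored closed sets belong to $V_\delta$. If some point of $V_\kappa$ belongs to sets of $\rho$ different colors, then so does some point of $V_\delta$.*

Work in $V_\delta$ with the remainder of the iteration. There are a name $\dot x$ for a point of $X$, closed sets $C_\xi$ of distinct colors, and conditions $p_\xi\Vdash\dot x\in C_\xi$, for $\xi<\rho$.

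Suppose $X=2^\omega$. Every remaining iterand is $\sigma$-centered or has size less than $\mu$. By Lemma 2.1 the remainder has precaliber $\mu$. A centered family of $\mu$ many $p_\xi$ gives compact sets with the finite intersection property, and hence a common point.

Suppose $X=\omega^\omega$. Every remaining iterand has size less than $\rho$, so the remainder has $(C_\rho)$. Take witnesses $r,I$. Consider the tree of all $s$ for which some $q_s\le r$ forces $s\subseteq\dot x$. It has no terminal nodes. For $\rho$ many $\xi$, the condition $p_\xi$ is compatible with every $q_s$, so $C_\xi$ meets every $[s]$ from this tree. Any branch belongs to all these $C_\xi$. This proves $(\dagger)$.

In $V^*$, color the stages at which Cohen forcing $\omega^{<\omega}$ is used, so that each color occurs cofinally. Let $c_\alpha$ be the real added at such a stage. We recursively declare closed sets to be *forbidden* for a color. A point is *excluded* from that color when it belongs to one of these sets.

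At a stage $\alpha$ of color $i$, let $A_\alpha$ be the set of points of $X\cap V_\alpha$ not yet excluded from $i$. Consider each array $\langle U^n_m\rangle\in V_\alpha$ of open sets with $A_\alpha\subseteq\bigcup_mU^n_m$ for all $n$. For each such array, forbid for color $i$ the closed set
$$X\setminus\bigcup_nU^n_{c_\alpha(n)}.$$
The family of colored sets forbidden before $\delta$ belongs to $V_\delta$. By the genericity of $c_\alpha$, no point of $A_\alpha$ is excluded at stage $\alpha$. Consequently:

$(\ddagger)$ *If a point of $V_\beta$ is ever excluded from a color, it is excluded from that color before stage $\beta$.*

Let $X_i$ be the set of points of $X$ never excluded from $i$. It is Rothberger. Indeed, a sequence of countable covers of $X_i$ by open subsets of $X$ is coded in $V_\alpha$ for some $\alpha$ of color $i$. By $(\ddagger)$, $A_\alpha\subseteq X_i$. So the sequence was considered at stage $\alpha$, and $c_\alpha$ selects a cover of $X_i$.

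Suppose that the $X_i$ do not cover $X$. Since $\rho<\kappa$ and $\kappa$ is regular, there is a least $\delta<\kappa$ such that some point is excluded from $\rho$ many colors before $\delta$. For this point, the first exclusions below $\delta$ occur at $\rho$ distinct stages. By minimality, fewer than $\rho$ of them lie below any $\beta<\delta$. Thus $\mathrm{cf}(\delta)=\rho$.

By $(\dagger)$, some point of $V_\delta$ is excluded from $\rho$ many colors. As $\mathrm{cf}(\delta)$ is uncountable, this point lies in $V_\beta$ for some $\beta<\delta$. By $(\ddagger)$, it is excluded from all those colors before $\beta$. This contradicts the minimality of $\delta$. ∎
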